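\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, hyperref}
\allowdisplaybreaks

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{Stability in stochastic hypergraph matching with arbitrary classes and random compatibility: necessary and sufficient criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known stability criteria for stochastic matching assume finitely many classes. We characterise stability when the classes are drawn from an arbitrary standard probability space, compatibility may be random, and hyperedges may have any finite size. A model is stabilisable if and only if it satisfies a dual form of the usual cone condition, and the time that an item needs to meet its first hyperedge has finite mean. The second condition is invisible in finite models. The criterion is the same for positive recurrence under online policies and for tightness under clairvoyant ones, and it is attained by one policy which knows nothing about the model.

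For hyperedges of bounded size, we also characterise the models in which the mean delay can be made finite. On graphs, both criteria reduce to \texttt{NCOND} together with integrability of the inverse degree. On hypergraphs they differ: some stabilisable models have infinite mean delay under every online policy.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

In a stochastic matching model, items arrive one at a time, wait in a buffer, and leave in compatible groups. The first question about such a system is whether some policy keeps the buffer under control. Nguyen and Bu\v{s}i\'{c} \cite{NB1} and, independently, Mathieu \cite{Mathieu} answered it when there are finitely many classes and compatibility is a function of the classes. With $A$ the incidence matrix and $\mu$ the arrival rates, the model is stabilisable exactly when $A$ is surjective and $A\lambda=\mu$ has a positive solution.

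The applications behind this theory fall outside its hypotheses. In kidney exchange, a patient has a level of sensitisation which varies continuously, and a crossmatch between two suitable blood types can still fail. In ride-sharing, a class is a pair of points on a map. Rounding to finitely many classes erases the items which are both rare and hard to match, and we shall see that these items can decide stability. This article gives the criterion for the general model.

\subsection{Difficulties}

First, linear algebra no longer determines the answer. A model can be unstable although all pairs of classes are compatible with positive probability (Corollary \ref{cor:graphs}), or although the conservation equation has a unique solution and this solution is positive (Example \ref{ex:chain}).

Second, every item may be the only one of its class. There is then no vector of queue lengths on which to run MaxWeight, and no finite set of inequalities from which to extract a uniform drift.

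Third, finite mean clearing time and finite mean delay go together in finite models, but not in general (Example \ref{ex:triples}). We therefore need two criteria.

\subsection{Contributions and organisation}

Let $T$ be the number of further arrivals needed before a given item belongs to some hyperedge. Call an integrable function on the classes a \emph{potential} if its sum over every hyperedge is almost surely non-negative.

\begin{itemize}
\item In Section \ref{sec:necessary}, we introduce Condition \eqref{eq:bal}, that every non-zero potential has positive mean, and Condition \eqref{eq:cov}, that $\E T<\infty$. Both are necessary, even if the policy knows the future and is only asked to keep the buffer tight.

\item In Section \ref{sec:sufficient}, we prove that they are sufficient (Theorem \ref{thm:main}). They are attained by the policy which waits until the whole buffer can be matched. Under \eqref{eq:bal}, its clearing time has exactly the same finite moments of order $p\ge1$ as $T$, and no policy can have more.

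\item In Section \ref{sec:delay}, we prove for hyperedges of bounded size that finite mean delay is achievable if and only if \eqref{eq:bal} holds and a \emph{single} item can be matched at finite expected holding cost (Theorem \ref{thm:delay}).

\item In Section \ref{sec:cases}, we make the criteria explicit for graphs, for compact spaces of classes, and for kidney exchange with cycles of bounded length.
\end{itemize}

Section \ref{sec:prelim} defines the model and Section \ref{sec:conclusion} concludes.

\subsection{Literature review}

\subsubsection{Finitely many classes}

Mairesse and Moyal \cite{MM} proved that the Hall-type condition \texttt{NCOND} characterises stability on graphs. Rahme and Moyal \cite{RM} introduced the hypergraph model, whose criterion was found in \cite{NB1,Mathieu}. Mathieu also showed that clairvoyance does not enlarge the stability region, and we use his notion of weak stability. Nguyen and Bu\v{s}i\'{c} went on to treat weights, batch arrivals and continuous time \cite{NB2}, and reneging \cite{NB3}. An earlier cone criterion of the same kind, for bin packing, is due to Courcoubetis and Weber \cite{CW}. All of these works have finitely many classes.

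\subsubsection{Random compatibility}

The closest dynamic result is that of Soprano-Loto, Jonckheere and Moyal \cite{SJM}, who showed that \texttt{NCOND} remains the criterion on graphs with finitely many classes and random edges. Anderson et al.\ \cite{AAGK} and Ashlagi et al.\ \cite{ABJM} estimated waiting times in barter markets with one or two types of agents, as a compatibility probability tends to zero. To our knowledge, no necessary and sufficient criterion was known for general spaces of classes, even on graphs.

\subsubsection{Static matchings}

Hladk\'y, Hu and Piguet \cite{HHP} developed linear programming duality for tilings of graphons. Garbe, Hladk\'y and Piga \cite{GHP} characterised the graphons whose samples are Hamiltonian with high probability, by connectivity, a Hall-type condition and a condition on small degrees. Our two conditions play the roles of their last two. Our argument also shares their plan of treating the vertices of small degree separately. Their degree condition, $\mu(\deg\le\alpha)=o(\alpha)$, is weaker than the one which turns out to govern stability. Our proof does not use the regularity lemma, and it applies to hypergraphs.

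\section{Preliminaries}
\label{sec:prelim}

\subsection{Matching models}

Let $(V,\mu)$ be a standard Borel probability space of \emph{classes}. Item $n$ arrives at time $n=0,1,\dots$ Every finite non-empty set $I$ of items carries a \emph{mark} $U_I$, and all marks are independent. The mark of $\{i\}$ is the class $X_i$ of item $i$, and has law $\mu$. The marks of larger sets are uniform on $[0,1]$.

For each $k\ge1$, we are given a measurable $\{0,1\}$-valued function $h_k$, invariant under relabelling of the $k$ items. A set $J$ of $k$ items is a \emph{hyperedge} if
\[
h_k\big((U_I)_{\emptyset\ne I\subseteq J}\big)=1 .
\]
This is the Aldous--Hoover form of an exchangeable random hypergraph \cite{Kallenberg}. It covers compatibility determined by the classes, independent random hyperedges, and cycles of a random directed graph. The \emph{rank} is the supremum of the sizes of hyperedges, and may be infinite.

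Let $W_k(x_1,\dots,x_k)$ be the probability that $k$ items of classes $x_1,\dots,x_k$ form a hyperedge, and let $E_k=\{W_k>0\}\subseteq V^k$. Given the classes, sets of items which pairwise share at most one item are hyperedges independently of each other.

\subsection{Policies and stability}

A \emph{matching} is a family of disjoint hyperedges. A \emph{policy} executes disjoint hyperedges, each no earlier than the arrival of its last item. We write $J_i$ for the hyperedge in which item $i$ leaves and $\sigma_i$ for its departure time, with $\sigma_i=\infty$ if it never leaves. The buffer at time $n$ is $Z_n=\{i\le n:\sigma_i>n\}$, and $Q_n=|Z_n|$. A policy is \emph{online} if its decisions up to time $n$ depend only on the marks of subsets of $\{0,\dots,n\}$ and on independent randomisation. A \emph{clairvoyant} policy may use all the marks.

\begin{definition}
A policy
\begin{itemize}
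\item \emph{stabilises} the model if $\min\{n\ge0:Q_n=0\}$ has finite mean;
\item is \emph{weakly stable} if $\lim_{K\to\infty}\limsup_{n}\frac1n\sum_{m<n}\P(Q_m>K)=0$;
\item has \emph{finite mean delay} if $\limsup_n\frac1n\sum_{m<n}\E Q_m<\infty$.
\end{itemize}
The model is \emph{stabilisable} if some online policy stabilises it.
\end{definition}

If a stabilising online policy is restarted whenever the buffer empties, the clearing times form a renewal process with finite mean. This gives stability in the sense of \cite{NB1}, and also weak stability, since $Q_n$ is at most the age of the current cycle. The name of the third notion comes from Little's law.

The policy \emph{Clear-All} waits until the buffer has a perfect matching and then executes it. The length of its first cycle is
\[
\tau=\min\big\{n\ge1:\{0,\dots,n-1\}\text{ has a perfect matching}\big\}.
\]
No policy empties the buffer earlier, so the model is stabilisable if and only if $\E\tau<\infty$. The problem is to decide when this happens.

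\subsection{Covering times}

Write $\P_x$ and $\E_x$ when $X_0=x$, and define
\begin{align*}
T&=\min\big\{n\ge0:\text{item $0$ lies in a hyperedge contained in }\{0,\dots,n\}\big\},\\
t(x)&=\min\{n\ge1:\P_x(T\le n)\ge1/2\}.
\end{align*}
Both may be infinite. Clearly $\tau>T$. Given $X_0$, disjoint groups of items are independent attempts to cover item $0$. Hence
\begin{equation}\label{eq:tail}
\P_x\big(T>j\,t(x)\big)\le2^{-j}\quad(j\ge1),\qquad \P_x(T>n)>\tfrac12\quad(1\le n<t(x)).
\end{equation}
In particular, for $p\ge1$, we have $\E T^p<\infty$ if and only if $\int t^p\,d\mu<\infty$.

We shall use the maximal ergodic inequality: if $(\xi_n)$ is stationary and non-negative, then $\P(\sup_n(\xi_1+\dots+\xi_n)/n>a)\le\E\xi_1/a$. We also need a special case of the Kochen--Stone lemma \cite{KS}.

\begin{lemma}\label{lem:ks}
Let $F_n$ be independent events with $\sum\P(F_n)=\infty$, and let $A_n\subseteq F_n$ satisfy $\P(A_n)\ge\P(F_n)/2$. With probability at least $1/4$, infinitely many $A_n$ occur.
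\end{lemma}
\begin{proof}
Put $b_m=\sum_{n\le m}\P(F_n)$. The number of $A_n$ with $n\le m$ that occur has mean at least $b_m/2$ and second moment at most $b_m+b_m^2$. Apply the Paley--Zygmund inequality and let $m\to\infty$.
\end{proof}

\section{Two necessary conditions for stability}
\label{sec:necessary}

\subsection{Balance and covering}

\begin{definition}
A function $y\in L^1(\mu)$ is a \emph{potential} if, for every $k$, we have $y(x_1)+\dots+y(x_k)\ge0$ for $\mu^k$-almost every $(x_1,\dots,x_k)\in E_k$.
\end{definition}

Executing a hyperedge can only lower the total potential of the buffer. The arrivals must raise it on average, or else it cannot keep returning to zero. This suggests the condition
\begin{equation}\label{eq:bal}\tag{BAL}
\text{every potential $y$ which is not almost everywhere $0$ has }\int y\,d\mu>0 .
\end{equation}
Moreover, no item can leave before it has met a hyperedge, which suggests
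\begin{equation}\label{eq:cov}\tag{COV}
\E T<\infty .
\end{equation}
Since $\tau>T$, Condition \eqref{eq:cov} is plainly necessary for stabilisability. For weak stability this is less clear, because a clairvoyant policy can keep in advance exactly the partners that a rare item will need. We first pass to a stationary regime.

\subsection{Stationary matchings}

Extend the marks to the finite subsets of $\Z$. A \emph{stationary matching} is a family $(J_i,\sigma_i)_{i\in\Z}$ as above, in which every $\sigma_i$ is finite, $Q_0<\infty$ almost surely, and the joint law with the marks is invariant under shifts. It is \emph{non-anticipative} if, for every $n$, the decisions up to time $n$ and the marks $(U_I)_{\max I\le n}$ are jointly independent of $(U_I)_{\max I>n}$.

\begin{lemma}\label{lem:stationary}
If some policy is weakly stable, there is a stationary matching. If some online policy has finite mean delay, there is a non-anticipative stationary matching with $\E Q_0<\infty$.
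\end{lemma}
\begin{proof}
A policy with finite mean delay is weakly stable, so fix a weakly stable policy. Let $N$ be uniform on $\{0,\dots,n-1\}$ and independent of everything else. Put
\[
\beta(K)=\limsup_n\P(Q_N>K),\qquad \theta(\ell)=\limsup_n\P(\sigma_N>N+\ell).
\]
An item $i$ with $\sigma_i>i+\ell$ is in the buffer at each of the times $i,\dots,i+\ell$. A time $m$ is counted in this way by at most $\min(Q_m,\ell+1)$ items. Hence $\theta(\ell)\le K/(\ell+1)+\beta(K)$ for every $K$, and $\theta(\ell)\to0$.

Suppose that $\sigma_i\le i+\ell$ and that $J_i$ contains an item $j<i-\ell'$. Then $j$ waits for more than $\ell'$ steps and $\sigma_j\in[i,i+\ell]$. A given $j$ accounts for at most $\ell+1$ such items $i$. Therefore
\[
\limsup_n\P\big(\sigma_N>N+\ell\text{ or }\min J_N<N-\ell'\big)\le\theta(\ell)+(\ell+1)\theta(\ell').
\]
So the pair $(J_N-N,\sigma_N-N)$, which takes countably many values, is asymptotically tight.

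Shift the marks and the decisions so that $N$ becomes the origin, and give arbitrary decisions to the items which precede the first arrival. Take a weak limit along a subsequence. It is shift-invariant, because the laws of $N$ and $N+1$ are at total variation distance $1/n$.

The law of the shifted marks does not depend on $n$. Approximating indicators in $L^1$ by continuous functions, we obtain convergence of the probability of every event of the form ``the marks lie in a given Borel set and finitely many decisions take given values''. Thus the limit consists of disjoint hyperedges executed at admissible times, and it is non-anticipative if the policy was online.

Finally, the law of $|Z_0\cap[-\ell,0]|$ converges for each $\ell$. Letting $\ell\to\infty$ gives $\P(Q_0>K)\le\beta(K)$ in the limit. In the same way, the limiting $\E Q_0$ is at most $\limsup_n\E Q_N$.
\end{proof}

\subsection{Both conditions are necessary}

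\begin{lemma}\label{lem:bal}
If there is a stationary matching, then \eqref{eq:bal} holds.
\end{lemma}
\begin{proof}
Let $y$ be a potential with $\int y\,d\mu\le0$. Let $Y_n$ be the sum of $y(X_i)$ over $Z_n$, and let $G_n$ be its sum over the items that leave at time $n$. Both sequences are finite and stationary, $G_n\ge0$ almost surely, and
\[
\sum_{m=1}^ny(X_m)=Y_n-Y_0+\sum_{m=1}^nG_m .
\]
After division by $n$, the law of large numbers shows that $\frac1n\sum_{m\le n}G_m\to0$ in probability. Since $\E[G_1\wedge1]\le\E[(\frac1n\sum_{m\le n}G_m)\wedge1]$, we get $G_1=0$. The partial sums of the i.i.d.\ variables $y(X_m)$ are then tight, which forces $y=0$.
\end{proof}

The first step of the next proof is a stationary analogue of Cassels's lemma \cite{Cassels}, according to which dilating a family of shrinking intervals changes its limit superior only by a null set.

\begin{lemma}\label{lem:cov}
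If there is a stationary matching, then \eqref{eq:cov} holds.
\end{lemma}
\begin{proof}
For an executed hyperedge $J$, let $S(J)$ be the integer interval $[\min J,\max J]$. Let $S^*(J)$ be the concentric interval with $3|S(J)|$ points. A time $u$ lies in at most $Q_u+1$ of the intervals $S(J)$. We claim that, almost surely, $0$ lies in only finitely many of the intervals $S^*(J)$.

Let $\mathcal G=\{u:Q_u\le K\}$. Let $\mathcal G'$ be the set of $u$ such that every interval containing $u$ has at most a sixth of its points outside $\mathcal G$. The maximal inequality, applied on both sides of $0$, gives $\P(0\notin\mathcal G')\le12\,\P(Q_0>K)$. If $S^*(J)$ meets $\mathcal G'$, then at least half of $S(J)$ lies in $\mathcal G$. So in all cases $|S^*(J)\cap\mathcal G'|\le6|S(J)\cap\mathcal G|$. By stationarity,
\begin{align*}
\E\big[\1_{\{0\in\mathcal G'\}}\#\{J:0\in S^*(J)\}\big]
&=\E\sum_{J:\min J=0}|S^*(J)\cap\mathcal G'|\\
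&\le6\,\E\sum_{J:\min J=0}|S(J)\cap\mathcal G|\\
&=6\,\E\big[\1_{\{0\in\mathcal G\}}\#\{J:0\in S(J)\}\big]\le6(K+1).
\end{align*}
Letting $K\to\infty$ proves the claim.

Now suppose that $\E T=\infty$, so that $\int t\,d\mu=\infty$. The events $F_n=\{t(X_n)>2n\}$, $n\ge1$, are independent and $\sum\P(F_n)=\infty$. Let $A_n$ be the event that $F_n$ occurs and item $n$ lies in no hyperedge contained in $[0,2n]$. By \eqref{eq:tail}, $\P(A_n)\ge\P(F_n)/2$. By Lemma \ref{lem:ks}, infinitely many $A_n$ occur with positive probability. On $A_n$ we have $|S(J_n)|>n$, and hence $0\in S^*(J_n)$. Hyperedges are finite, so infinitely many of these $J_n$ are distinct. This contradicts the claim.
\end{proof}

\section{Conditions \eqref{eq:bal} and \eqref{eq:cov} are sufficient}
\label{sec:sufficient}

Throughout this section we fix a real $p\ge1$, and assume \eqref{eq:bal} and $\int t^p\,d\mu<\infty$. We remove from $V$ the null set $\{t=\infty\}$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm of a random variable.

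The plan is to give each item a weight, and to show that fresh arrivals can shrink the weight of any large buffer by a constant factor. A rare item of class $x$ is handled by inspecting $O(t(x))$ arrivals. Common items are handled in large groups. The partners of such a group must be taken out of the arrival stream, and the main point is that the rest of the stream can still be matched almost perfectly (Lemma \ref{lem:spare}).

\subsection{Almost perfect matchings}

A \emph{transversal} of disjoint sets $I_1,\dots,I_k$ has one element in each of them.

\begin{lemma}\label{lem:block}
Given integers $k,M\ge1$ and $\eta>0$, there are $q\ge1$ and $\rho\in(0,1)$ with the following property. Let $I_1,\dots,I_k$ be disjoint sets of $q$ items whose classes are independent, with arbitrary laws. Suppose that the classes of each transversal satisfy $W_k\ge1/M$ with probability at least $1-\rho$. Then the number $R$ of items left by a largest matching made of transversals satisfies $\|R\|_p\le\eta q$.
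\end{lemma}
\begin{proof}
With probability at least $1-q^k\rho$, all transversals have $W_k\ge1/M$. Condition on classes for which this holds. If $k=1$ then $R=0$, because $W_1$ takes only the values $0$ and $1$.

Let $k\ge2$ and $s=\lceil\eta q/(2k)\rceil$. Fix $s$ items in each $I_i$. Among their $s^k$ transversals, each shares two or more items with at most $k^2s^{k-2}$ transversals. We can therefore choose at least $s^2/k^2$ of them which pairwise share at most one item, and these are hyperedges independently. By a union bound, outside an event of probability $2^{kq}(1-1/M)^{s^2/k^2}$, every choice of $s$ items in each $I_i$ contains a transversal hyperedge. In that case $R\le k(s-1)\le\eta q/2$.

Choose $q$ large, and then $\rho$ small, so that the total probability of failure is at most $(\eta/(2k))^p$. Since $R\le kq$ always, the bound follows.
\end{proof}

Fix increasing finite Borel partitions $\mathcal P_m$ which generate the $\sigma$-field of $V$, and such that $\{t=j\}$ is a union of cells of $\mathcal P_m$ whenever $j\le m$. Let $\mathcal S$ be the vector space of functions, modulo null sets, which are constant on the cells of some $\mathcal P_m$. A \emph{box} is a product $B=B_1\times\dots\times B_k$ of cells of positive measure of one $\mathcal P_m$. We associate with it the function
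\[
g_B=\sum_{i=1}^k\frac{\1_{B_i}}{\mu(B_i)}\in\mathcal S .
\]

For $f\in\mathcal S$ with $f\ge0$, an \emph{$f$-sample} is a set of items whose classes form a Poisson process of intensity $f\,d\mu$, with independent uniform marks on larger sets. For a constant $a$, an $a$-sample is simply a Poisson$(a)$ number of arrivals. Let $D(f)$ be the least possible sum of $t(X_i)$ over the items left by a matching of an $f$-sample, and put
\[
\delta(f)=\limsup_{s\to\infty}\frac{\|D(sf)\|_p}{s}.
\]
Independent thinning splits an $(f+f')$-sample into an $f$-sample and an $f'$-sample. Using Minkowski's inequality and the law of large numbers in $L^p$, we get
\begin{equation}\label{eq:sublinear}
\delta(f+f')\le\delta(f)+\delta(f'),\qquad\delta(af)=a\,\delta(f)\ \ (a\ge0),\qquad\delta(f)\le\int tf\,d\mu .
\end{equation}

\begin{lemma}\label{lem:box}
For $\mu^k$-almost every $x\in E_k$, the box $B^m(x)$ of $\mathcal P_m$ that contains $x$ satisfies $\delta(g_{B^m(x)})\to0$ as $m\to\infty$.
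\end{lemma}
\begin{proof}
Choose an integer $M$ with $W_k(x)\ge1/M$ and $t(x_i)\le M$ for all $i$. For $m\ge M$, we have $t\le M$ on every side of $B=B^m(x)$. By martingale convergence, for almost every such $x$, the proportion of $B$ on which $W_k\ge1/M$ tends to $1$. Fix $\eta>0$, take $q,\rho$ from Lemma \ref{lem:block}, and let $m$ be so large that this proportion is at least $1-\rho$.

An $sg_B$-sample consists of $k$ independent families of Poisson$(s)$ size, the $i$th having classes of law $\mu(\cdot\mid B_i)$. Form as many blocks as possible, up to $\lfloor s/q\rfloor$, each with $q$ items from every family. The number of items outside the blocks has $L^p$ norm $O(\sqrt s)$. Applying Lemma \ref{lem:block} to each block gives $\|D(sg_B)\|_p\le M(\eta s+O(\sqrt s))$. Hence $\delta(g_B)\le M\eta$.
\end{proof}

\subsection{Sparing partners from the arrival stream}

The next lemma replaces the statement that $\mu$ lies in the interior of the cone of hyperedges. It is the only place in the proof where \eqref{eq:bal} is used.

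\begin{lemma}\label{lem:spare}
For every $g\in\mathcal S$ and $\eta>0$, there is a constant $a\ge0$ such that $a-g\ge0$ and $\delta(a-g)\le\eta$.
\end{lemma}
\begin{proof}
For $f\in\mathcal S$, put
\[
\Delta(f)=\inf\{\delta(f+a):a\ge0\text{ constant},\ f+a\ge0\}.
\]
By \eqref{eq:sublinear}, $\Delta$ is finite, non-negative and sublinear on $\mathcal S$. Also $\Delta(-1)=0$, and $\Delta(f)\le\delta(f)$ when $f\ge0$. We must show that $\Delta(-g)=0$. The Hahn--Banach theorem gives a linear functional $\varphi\le\Delta$ on $\mathcal S$ with $\varphi(-g)=\Delta(-g)$.

Define $y_m=-\varphi(\1_C)/\mu(C)$ on each cell $C\in\mathcal P_m$ of positive measure. By linearity, $(y_m)$ is a martingale on $(V,\mu)$, with mean $\varphi(-1)\le\Delta(-1)=0$. Let $t_m$ be the conditional expectation of $t$ given $\mathcal P_m$. Since $\varphi(\1_C)\le\delta(\1_C)\le\int_Ct\,d\mu$, the martingale $y_m+t_m$ is non-negative. So $y_m$ converges almost everywhere to some $y\in L^1(\mu)$, and Fatou's lemma gives
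\begin{equation}\label{eq:fatou}
\int y\,d\mu\le\varphi(-1)\le0 .
\end{equation}
For almost every $x\in E_k$, Lemma \ref{lem:box} gives
\[
\sum_{i=1}^ky_m(x_i)=-\varphi(g_{B^m(x)})\ge-\delta(g_{B^m(x)})\longrightarrow0 .
\]
Thus $y$ is a potential, and \eqref{eq:bal} forces $y=0$.

Both inequalities in \eqref{eq:fatou} are therefore equalities. By Scheff\'e's lemma, $y_m+t_m\to t$ in $L^1$, so $y_m\to0$ in $L^1$. A martingale which tends to $0$ in $L^1$ vanishes identically. Hence $\varphi=0$ and $\Delta(-g)=0$.
\end{proof}

We now call \emph{old} the items which are already in the buffer, and \emph{fresh} those which have not arrived yet. We shall only use hyperedges with at most one old item. Whether such a set is a hyperedge depends on the past only through the class of that item.

\begin{lemma}\label{lem:absorb}
For every $\eta>0$, there are Borel sets $C_1,C_2,\dots$ covering $V$, integers $N_j,k_j\ge1$ and numbers $a_j,c_j>0$ such that the following hold.
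\begin{enumerate}
\item[(i)] Take $N_j$ old items with arbitrary classes in $C_j$, and a fresh $(a_jN_j)$-sample. Give weight $1$ to each old item and weight $t(X_i)$ to each fresh item $i$. There is a matching, with at most one old item in each hyperedge, such that the total weight left unmatched has $L^p$ norm at most $\eta N_j$.
\item[(ii)] An item with class in $C_j$ forms a hyperedge with $k_j-1$ given fresh items with probability at least $c_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $k$ and $M$, take $q,\rho$ from Lemma \ref{lem:block} with $\eta/(3M)$ in place of $\eta$. For every box $B\subseteq V^{k-1}$ on whose sides $t\le M$, let
\[
C(k,M,B)=\big\{x:W_k(x,\cdot)\ge1/M\text{ on a proportion at least $1-\rho$ of }B\big\}.
\]
For $k=1$, this is read as $\{W_1=1\}$, with $g_B=0$. There are countably many such sets, and (ii) holds for each with $c=\mu^{k-1}(B)(1-\rho)/M$.

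They cover $V$. Indeed, since $t(x)<\infty$, there are $k$ and $M$ for which the set
\[
\{z\in V^{k-1}:W_k(x,z)\ge1/M,\ t(z_i)\le M\text{ for all }i\}
\]
has positive measure. By martingale convergence, it fills a proportion at least $1-\rho$ of some box of some $\mathcal P_m$ with $m\ge M$. On the sides of that box, $t\le M$.

For (i), Lemma \ref{lem:spare} gives $a\ge g_B$ with $\delta(a-g_B)\le\eta/3$, and we may take $a>0$. Take $N$ old items, and split an $(aN)$-sample into an $Ng_B$-sample and an $N(a-g_B)$-sample. Combine the first with the old items in blocks, as in the proof of Lemma \ref{lem:box}, the old items forming one of the $k$ families. The weight left has norm at most $\eta N/3+O(\sqrt N)$, uniformly in the old classes. The second sample can be matched so as to leave a weight of norm at most $(\eta/3+o(1))N$. It remains to fix $N$ large.
\end{proof}

\subsection{Clearing the buffer}

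\begin{lemma}\label{lem:sufficient}
If \eqref{eq:bal} holds and $\E T^p<\infty$, then $\E\tau^p<\infty$.
\end{lemma}
\begin{proof}
Let $\kappa=\lceil2p\rceil$ and $\Lambda=8\kappa$, and apply Lemma \ref{lem:absorb} with $\eta=1/(2\Lambda)$. We may take the sets $C_j$ disjoint. Choose $j_0$ so large that the \emph{core} $V_0=C_1\cup\dots\cup C_{j_0}$ satisfies $\|\Lambda t(X_0)\1_{\{X_0\notin V_0\}}\|_p\le1$. Define
\[
w(x)=\begin{cases}1&\text{if }x\in V_0,\\ \Lambda t(x)&\text{otherwise.}\end{cases}
\]
Then $1\le w\le\Lambda t$ and $\|w(X_0)\|_p\le2$. Let $w(L)$ be the total weight of a set $L$ of items, and put $b=N_1+\dots+N_{j_0}$.

We run a randomised policy in epochs. An epoch starts with a non-empty buffer $L$, reads the next $\nu$ arrivals, and ends with a buffer $L'$. Each operation below uses its own stretch of arrivals. All estimates are conditional on the past, and the constants $C,C',c>0$ do not depend on $L$.

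\emph{Case 1: $w(L)\ge4b$.} For each $j\le j_0$, divide the items of $L$ with class in $C_j$ into groups of $N_j$, leaving fewer than $N_j$ aside. Apply Lemma \ref{lem:absorb}(i) to each group. Since $w\le\Lambda t$, the $w$-weight left by a group and its sample has norm at most $N_j/2$.

For each item of $L$ with class $x\notin V_0$, read $\kappa t(x)$ arrivals, and match the item with some of them if possible. By \eqref{eq:tail}, the weight left has norm at most
\[
2^{-\kappa/p}w(x)+2\kappa t(x)\le w(x)/2 .
\]
Minkowski's inequality now gives
\[
\|w(L')\|_p\le\tfrac12w(L)+b\le\tfrac34w(L),\qquad\|\nu\|_p\le Cw(L).
\]

\emph{Case 2: $w(L)<4b$.} Then $L$ has fewer than $4b$ items, and each class $x$ in it lies in $V_0$ or has $t(x)<4b$. In both cases there is a uniformly bounded $k(x)$ such that the item forms a hyperedge with $k(x)-1$ fresh items with probability bounded away from $0$. For $x\in V_0$, this is Lemma \ref{lem:absorb}(ii). Otherwise, $\P_x(T\le t(x))\ge1/2$, so one of the $2^{t(x)}$ subsets of $\{0,\dots,t(x)\}$ which contain $0$ is a hyperedge with probability at least $2^{-t(x)-1}$.

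For each item of $L$, read $k(x)-1$ arrivals, and execute the resulting set if it is a hyperedge. This gives
\[
\P(L'=\emptyset)\ge c,\qquad\E\,w(L')^p\le C',\qquad\nu\le Cw(L).
\]

Put $\Psi(L)=w(L)^p+\beta\1_{\{L\ne\emptyset\}}$ with $\beta=2C'/c$. In Case 1, since $w(L)\ge1$,
\[
\E\Psi(L')\le\tfrac34w(L)^p+\beta\le\frac{3/4+\beta}{1+\beta}\,\Psi(L).
\]
In Case 2, $\E\Psi(L')\le C'+\beta(1-c)\le(1-c/2)\Psi(L)$.

Start from $L_0=\{0\}$, let $L_n$ be the buffer after $n$ epochs, and stop when it is empty. There is $\theta<1$ such that $\E\Psi(L_n)\le\theta^n\E\Psi(L_0)$, so we stop almost surely. The items read by then form an initial segment with a perfect matching. Therefore
\[
\|\tau\|_p\le1+C\sum_{n\ge0}\|w(L_n)\|_p\le1+C\,(\E\Psi(L_0))^{1/p}\sum_{n\ge0}\theta^{n/p}<\infty.\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every matching model, of finite or infinite rank, the following are equivalent:
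\begin{enumerate}
\item[(a)] the model is stabilisable;
\item[(b)] Clear-All stabilises it;
\item[(c)] some policy, possibly clairvoyant, is weakly stable;
\item[(d)] Conditions \eqref{eq:bal} and \eqref{eq:cov} hold.
\end{enumerate}
Moreover, under \eqref{eq:bal} and for every real $p\ge1$, we have $\E\tau^p<\infty$ if and only if $\E T^p<\infty$.
\end{theorem}
\begin{proof}
We saw in Section \ref{sec:prelim} that (a) and (b) are equivalent and imply (c). Lemmas \ref{lem:stationary}, \ref{lem:bal} and \ref{lem:cov} show that (c) implies (d). The remaining statements follow from Lemma \ref{lem:sufficient} and $\tau>T$.
\end{proof}

\section{Finite mean delay and second criterion}
\label{sec:delay}

\subsection{Covering rules}

The variable $T$ measures how long an item must wait. It ignores how many possible partners must be kept meanwhile. We measure this in a problem with one item and free disposal.

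\begin{definition}
A \emph{covering rule} is an online, possibly randomised, procedure which starts by holding item $0$, the \emph{tagged} item. Each arrival joins the held items. The rule may throw away, for good, any held item other than the tagged one. It stops by selecting a hyperedge of held items which contains the tagged item. Its \emph{cost} $\Gamma$ is the sum, over the arrivals that it reads, of the number of items held just before that arrival.
\end{definition}

Consider the condition
\begin{equation}\label{eq:hold}\tag{HOLD}
\text{some covering rule has }\E\Gamma<\infty .
\end{equation}
Every rule has $\Gamma\ge T$, and the rule which keeps everything has $\Gamma\le T^2$. So \eqref{eq:hold} implies \eqref{eq:cov}, and is implied by $\E T^2<\infty$.

\subsection{Necessary condition for finite mean delay}

In the full system, one stock of partners can serve many rare items at once. The next lemma shows that this sharing cannot make an infinite cost finite.

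\begin{lemma}\label{lem:holdnec}
If some online policy has finite mean delay, then \eqref{eq:hold} holds.
\end{lemma}
\begin{proof}
Take the non-anticipative stationary matching of Lemma \ref{lem:stationary}. Put $Y_i=\sum_{n=i}^{\sigma_i-1}Q_n$, and let $\gamma(x)$ be the least integer such that $\P(Y_0\le\gamma(x)\mid X_0=x)\ge1/2$. Then also $\P(Y_0\ge\gamma(x)\mid X_0=x)\ge1/2$.

We first show that $\int\gamma\,d\mu<\infty$. Let $C=5\,\E Q_0+1$. By the maximal inequality, with probability at least $4/5$,
\begin{equation}\label{eq:past}
Q_{-n}+\dots+Q_{-1}\le Cn\qquad\text{for all }n\ge1 .
\end{equation}
Suppose that $\int\gamma\,d\mu=\infty$. Apply Lemma \ref{lem:ks} to $F_n=\{\gamma(X_{-n})>Cn\}$ and $A_n=F_n\cap\{Y_{-n}\ge\gamma(X_{-n})\}$. With positive probability, \eqref{eq:past} holds and infinitely many $A_n$ occur. But $A_n$ and \eqref{eq:past} together imply $\sigma_{-n}>0$. This contradicts $Q_0<\infty$.

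Next choose $\ell$ with $\P(Z_{-1}\subseteq[-\ell,-1])\ge3/4$. This event is independent of $X_0$. So, for almost every $x$,
\begin{equation}\label{eq:trial}
\P\big(Z_{-1}\subseteq[-\ell,-1],\ Y_0\le\gamma(x)\mid X_0=x\big)\ge1/4 .
\end{equation}

Our covering rule makes repeated trials, each of which simulates the stationary matching. A trial first reads and holds $\ell$ arrivals, which play the roles of items $-\ell,\dots,-1$. The tagged item plays the role of item $0$, and the later arrivals those of items $1,2,\dots$ The rule generates by itself all marks which involve an index below $-\ell$. It samples the decisions up to time $-1$, and then those at times $0,1,\dots$, from their conditional laws given the earlier decisions and the marks up to that time. By non-anticipation, this reproduces the law of the stationary matching.

The trial fails at once if $Z_{-1}\not\subseteq[-\ell,-1]$. Otherwise the simulated buffer consists of real items, and the rule holds exactly these. The trial fails as soon as $Q_0+\dots+Q_n>\gamma(X_0)$ while the tagged item is still waiting. If the tagged item leaves before that, the rule stops with its hyperedge. After a failure, the rule throws away everything but the tagged item.

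Given $X_0$, the trials are independent. Each costs at most $\ell(\ell+1)+\gamma(X_0)$, and succeeds with probability at least $1/4$ by \eqref{eq:trial}. Hence $\E\Gamma\le4\ell(\ell+1)+4\int\gamma\,d\mu<\infty$.
\end{proof}

\subsection{Condition \eqref{eq:hold} is sufficient}

A covering rule throws items away, which a policy cannot do. We get round this by finding a hyperedge for each item before showing it to the rule. Throwing the item away then means executing that hyperedge.

\begin{lemma}\label{lem:holdsuf}
If the rank $r$ is finite and \eqref{eq:bal} and \eqref{eq:hold} hold, then some online policy stabilises the model and has finite mean delay.
\end{lemma}
\begin{proof}
Fix a covering rule with finite mean cost, and put $c(x)=\E_x\Gamma$. By Theorem \ref{thm:main}, $\E\tau<\infty$. By Wald's identity, $\sum_{i<\tau}c(X_i)$ is integrable. With $u_0=\E\tau+2$, we can therefore choose $M\ge2$ such that
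\[
\varepsilon:=\E\Big[\1_{\{\tau>M\}}\sum_{i<M}c(X_i)\Big]\le\frac1{4u_0^2}.
\]

\emph{The policy.} We define two mutually recursive procedures. Each is called on one item, its argument, and reads some arrivals. It partitions the argument and the items read into hyperedges. It executes all of these except the one containing the argument, which it returns to the caller.

\begin{itemize}
\item \textsc{Batch}$(z)$. Read arrivals until $z$ and the items read have a perfect matching, or until they number $M$. If they have a perfect matching, use it. Otherwise call \textsc{Cover} on each of these $M$ items in turn, and use the hyperedges returned.

\item \textsc{Cover}$(z)$. In a first phase, run the covering rule with $z$ as its tagged item. Whenever it requests an arrival, read the next item $z'$, call \textsc{Batch}$(z')$, \emph{reserve} the hyperedge returned, and then show $z'$ to the rule. When the rule throws away $z'$, execute the hyperedge reserved for $z'$.

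Suppose that the rule stops with a hyperedge $J$. Execute the hyperedges reserved for the held items outside $J$, and cancel those reserved for $J\setminus\{z\}$. This leaves at most $(r-1)^2$ items without a hyperedge, which we call \emph{orphans}. In a second phase, call \textsc{Batch} on each orphan in turn and execute the hyperedge returned. Finally, return $J$.
\end{itemize}

The policy reads an item, calls \textsc{Batch} on it, and executes the hyperedge returned. The buffer is then empty, and a new cycle begins.

A call consults only the marks of sets made of its argument and of items that it reads. So, given the past, its law depends only on the class of its argument. The marks of sets of two or more items shown to the same run of the covering rule are consulted by no other call. Each run of the rule thus sees arrivals with the law for which it was designed.

\emph{The estimates.} The \emph{length} of a call is the number of arrivals that it reads, including those read by its subcalls. Its \emph{load} is the sum, over these arrivals, of the number of its items (the argument and the items read) which are in the buffer just before the arrival. Let $\nu_B(x)$ and $H_B(x)$ be the mean length and load of \textsc{Batch} on an item of class $x$. Let $\nu_C(x)$ and $H_C(x)$ be those of \textsc{Cover}. Put
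\[
u=1+\int\nu_B\,d\mu,\qquad H=\int H_B\,d\mu .
\]
We derive inequalities between these quantities first, and prove finiteness afterwards.

Consider \textsc{Cover} on an item of class $x$. The rule makes at most $c(x)$ requests on average. If it holds $h$ items at a request, then at most $rh$ items of the call are in the buffer. Serving the request reads $u$ arrivals on average, and adds at most $rhu+H$ to the mean load. So the first phase has mean length at most $c(x)u$ and mean load at most $c(x)(ru+H)$.

The orphans are among the items read in the first phase. The decision to read an item is taken before its class is seen. So, by Wald's identity, for any $f\ge0$ the mean sum of $f$ over the classes of the orphans is at most $c(x)u\int f\,d\mu$. While one orphan is treated, at most $r+(r-1)^2\le r^2$ other items of the call are waiting. Taking $f=\nu_B$ and $f=H_B+r^2\nu_B$, and adding the two phases, we obtain
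\[
\nu_C(x)\le c(x)u^2,\qquad H_C(x)\le c(x)\,(r^2u^2+2uH).
\]

In \textsc{Batch}, the initial reading has load at most $M^2$. At most $M+r$ other items of the call wait during each subcall. By the definition of $\varepsilon$,
\begin{equation}\label{eq:recursion}
u\le1+\E\tau+\varepsilon u^2,\qquad H\le M^2+\varepsilon\big((r^2+M+r)u^2+2uH\big).
\end{equation}

\emph{Finiteness.} Halt the whole computation at the first attempt to nest more than $j$ calls of \textsc{Batch}. Let $u_{(j)}$ and $H_{(j)}$ be the resulting values of $u$ and $H$, so that $u_{(0)}=1$ and $H_{(0)}=0$. Halting only removes non-negative terms. The argument above therefore gives \eqref{eq:recursion} with index $j$ on the left and index $j-1$ on the right. By the choice of $\varepsilon$ and induction,
\[
u_{(j)}\le u_0,\qquad H_{(j)}\le2(M^2+r^2+M+r).
\]
A call of \textsc{Batch} reads $M-1\ge1$ arrivals before making any subcall, so the halt cannot occur before $j$ arrivals have been read. By monotone convergence, $u$ and $H$ satisfy the same bounds.

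The cycles of the policy are thus i.i.d.\ with finite mean length $u$, and the sum of $Q_n$ over a cycle has finite mean $H$. The renewal--reward theorem gives $\frac1n\sum_{m<n}\E Q_m\to H/u<\infty$.
\end{proof}

Combining Lemmas \ref{lem:stationary}, \ref{lem:bal}, \ref{lem:holdnec} and \ref{lem:holdsuf} gives the second criterion.

\begin{theorem}\label{thm:delay}
A model of finite rank admits an online policy with finite mean delay if and only if Conditions \eqref{eq:bal} and \eqref{eq:hold} hold. The policy can then be chosen to stabilise the model as well.
\end{theorem}

\section{\texttt{NCOND} and other special cases}
\label{sec:cases}

\subsection{Finite and compact spaces of classes}

Let $V$ and the rank be finite, and let every class have positive probability. Let $A$ have one column for each multiset of classes on which some $W_k$ is positive. Condition \eqref{eq:bal} says that $\langle y,\mu\rangle>0$ for every $y\ne0$ with $A^{\top}y\ge0$. This holds if and only if $A$ is surjective and $A\lambda=\mu$ has a positive solution \cite[Lemma 3.3]{Mathieu}. It implies that every class $v$ lies in a hyperedge, since otherwise $-\1_{\{v\}}$ is a potential. Then $t$ is bounded, and \eqref{eq:cov} and \eqref{eq:hold} are automatic. We recover the criterion of \cite{NB1,Mathieu}, now with random compatibility allowed.

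The same simplification occurs in geometric models such as ride-sharing. Suppose that $V$ is a compact metric space, $\mu$ has full support, $W_k=\1_{E_k}$ with $E_k$ open, and every class occurs in some tuple of some $E_k$. Then $t$ is locally bounded, hence bounded. So \eqref{eq:bal} alone is the criterion, and under it $\tau$ has all moments.

With infinitely many classes, the finite criterion cannot be copied literally, and unbounded potentials matter.

\begin{example}\label{ex:chain}
Let $V=\{0,1,\dots\}$, and let the hyperedges be the triples of classes $\{k,k,k+1\}$. Let $\lambda_k$ be proportional to $2^{-k^2}$, put $\lambda_{-1}=0$, and let $\mu_k=2\lambda_k+\lambda_{k-1}$. The incidence matrix is triangular and invertible, and the conservation equation has the positive solution $\lambda$. Condition \eqref{eq:cov} holds, because $t(k+1)=O(1/\mu_k)$ and $\sum\mu_{k+1}/\mu_k<\infty$. Every potential satisfies
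\[
\int y\,d\mu=\sum_k\lambda_k(2y_k+y_{k+1})\ge0,
\]
with equality exactly for the multiples of $y_k=(-2)^k$. This function is integrable, so the model is not stabilisable. No bounded potential detects this.
\end{example}

\subsection{Graphs}

Suppose that all hyperedges have two items. Write $W=W_2$ and $\deg(x)=\int W(x,x')\,\mu(dx')$. A Borel set $I\subseteq V$ is \emph{independent} if $W=0$ almost everywhere on $I\times I$. Its neighbourhood is $\mathcal N(I)=\{x:\int_IW(x,\cdot)\,d\mu>0\}$. Let \texttt{NCOND} be the condition that $\mu(I)<\mu(\mathcal N(I))$ for every independent set $I$ of positive measure.

\begin{corollary}\label{cor:graphs}
On a graph, stabilisability and the existence of an online policy with finite mean delay are both equivalent to
\[
\texttt{NCOND}\qquad\text{and}\qquad\int\frac{\mu(dx)}{\deg(x)}<\infty .
\]
\end{corollary}
\begin{proof}
Given $X_0=x$, the time $T$ is geometric with mean $1/\deg(x)$. The rule which keeps only the tagged item has $\Gamma=T$. So \eqref{eq:cov} and \eqref{eq:hold} both state that the integral is finite.

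If $I$ is independent with positive measure, then $\1_{\mathcal N(I)}-\1_I$ is a non-zero potential. Hence \eqref{eq:bal} implies \texttt{NCOND}. Conversely, assume \texttt{NCOND} and let $y$ be a non-zero potential. If $y\ge0$, its mean is positive. Otherwise, for $s>0$, the set $I_s=\{y<-s\}$ is independent, and $y>s$ almost everywhere on $\mathcal N(I_s)$. In the formula
\[
\int y\,d\mu=\int_0^\infty\big(\mu(y>s)-\mu(y<-s)\big)\,ds,
\]
the integrand is therefore non-negative, and it is positive for small $s$.
\end{proof}

For instance, the model $W(x,x')=xx'$ with uniform classes in $(0,1]$ satisfies \texttt{NCOND} vacuously, but is not stabilisable.

\subsection{Kidney exchange}

Let each donor--patient pair have a blood type $a$ in a finite set, each type having positive probability, and a crossmatch probability $\pi\in(0,1]$. The joint law of $(a,\pi)$ is arbitrary. A directed graph on the types, with loops allowed, describes blood compatibility. If $(a_i,a_j)$ is an arc, the donor of $i$ can give to the patient of $j$ with probability $\pi_j$, independently over ordered pairs. The hyperedges are the sets of $2$ to $r$ pairs which can exchange along a cycle. To fit Section \ref{sec:prelim}, add to each class a uniform label, so that $U_{\{i,j\}}$ can encode both crossmatches between $i$ and $j$.

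Call \emph{blood-type model} the finite model obtained by setting every $\pi$ to $1$.

\begin{corollary}
Stabilisability of the exchange and the existence of an online policy with finite mean delay are both equivalent to the following: the blood-type model is stabilisable, and $\E[1/\pi]<\infty$.
\end{corollary}
\begin{proof}
The sets $E_k$ depend only on blood types, so every potential of the blood-type model is a potential of the exchange. Conversely, suppose that the blood-type model satisfies \eqref{eq:bal}, and let $y$ be a potential of the exchange with $\int y\,d\mu\le0$. Its conditional means given the blood type form a potential of the blood-type model, so they vanish. Along any admissible cycle of types, $\sum y(X_i)$ is then a non-negative sum of independent centred variables, and each term must vanish. Every type lies on such a cycle, so $y=0$. Thus \eqref{eq:bal} is the same for both models.

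The tagged patient needs a donor, so $\E T\ge\E[1/\pi]$. For a covering rule, fix an admissible cycle of types through the type of the tagged pair. Fill its positions in order, each time waiting for a pair of the right type which can receive from the previous one. At the last position, require also that the new pair can give to the tagged patient. At most $r$ items are held. The last step has mean duration $O(1/\pi_0)$ and the others $O(1)$. So $\E[1/\pi]<\infty$ implies \eqref{eq:hold}.
\end{proof}

Longer cycles can therefore repair an imbalance between blood types, but no bounded cycle length can compensate for $\E[1/\pi]=\infty$.

\subsection{Stability without finite mean delay}

\begin{example}\label{ex:triples}
Let $\mu(dx)=\alpha x^{\alpha-1}dx$ on $(0,1]$, with $\alpha>0$. Let triples be hyperedges independently, with probability $x_1x_2x_3$. Every potential is non-negative almost everywhere, so \eqref{eq:bal} holds.

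Among $n$ arrivals there are of order $n^2$ pairs with both classes above $1/2$, while $\P_x(T\le n)\le n^2x$. Hence $t(x)$ is of order $x^{-1/2}$, and \eqref{eq:cov} holds exactly when $\alpha>1/2$.

Under any covering rule, an arrival which finds $h$ items held completes a hyperedge containing the tagged item with conditional probability at most $hx$. So $\E_x\Gamma\ge1/x$. Keeping one partner of class above $1/2$ and waiting costs $O(1/x)$. Hence \eqref{eq:hold} holds exactly when $\alpha>1$.

For $1/2<\alpha\le1$, the model is thus stabilisable, but every online policy has infinite mean delay.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

For i.i.d.\ arrivals, there are exactly two obstacles to the stability of a matching model, whatever its space of classes: a non-zero potential without positive drift, and items whose first hyperedge takes infinite mean time to appear. Finite models show only the first. In finite rank, the same statement characterises finite mean delay once time is replaced by holding cost.

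Some questions remain. The Hahn--Banach argument gives no explicit bound on $\E\tau$. Clear-All needs no knowledge of the model, but it must test for perfect matchings. The policy of Lemma \ref{lem:holdsuf} depends on the model, and we do not know whether one policy can achieve finite mean delay whenever this is possible. Finally, finite rank is used only in that lemma, and we do not know whether it can be dropped there.

\end{document}
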